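\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\GG}{\mathbb G}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cT}{\mathcal T}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fn}{\mathfrak n}
\newcommand{\ind}{\mathbf 1}
\newcommand{\e}{\varepsilon}
\newcommand{\ud}{\mathrm d}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Law}{Law}

\title{The thermal width of Sinai's walk in non-arithmetic and arithmetic environments}
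\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Sinai's walk is the recurrent nearest neighbor random walk in an i.i.d.\ random environment on $\Z$. In a typical environment its position at time $n$ is almost deterministic. Le Doussal, Monthus and Fisher predicted in 1999 that, because of rare environments, the disorder average of its $p$-th quenched central moment nevertheless grows like $(\log n)^{2p-1}$ for every $p>1/2$.

We prove this prediction, with exact prefactors, for all uniformly elliptic environments. If the increments of the potential are non-arithmetic and have variance $\sigma^2$, the averaged quenched variance is asymptotic to $\frac{8}{315}(95+136\log 2)\,\sigma^{-4}(\log n)^3$. In the arithmetic case the prefactor is a periodic function of $\log n$, and we show that it can be non-constant. Both results follow from a limit theorem for the quenched distribution on the event, of probability of order $1/\log n$, that it splits between two distant valleys.
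\end{abstract}

\section{Introduction}

Sinai's walk is the recurrent case of the one-dimensional random walk in a random environment. It moves in a potential which is itself a random walk. By time $n$ it can cross barriers of height about $\log n$, so its displacement is of order $(\log n)^2$. Sinai \cite{Sin82} proved that on this scale the displacement is determined by the environment. Golosov \cite{Gol84}, working on the half-line, proved that the remaining fluctuations are tight without any scaling.

These theorems do not determine the most basic measure of the spread of the walk, namely its quenched variance averaged over the environment. This quantity is known as the \emph{thermal width}. Laloux and Le Doussal \cite{LL98} and Le Doussal, Monthus and Fisher \cite[Section VI H]{LMF99} argued that it is dominated by environments of total probability of order $1/\log n$, in which the quenched distribution has two peaks at a distance of order $(\log n)^2$. According to \cite{LMF99} this happens in three ways:
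\begin{enumerate}
\item[(a)] the valley which traps the walk has two minima of nearly equal depth;
\item[(b)] the walk starts between two maxima of nearly equal height;
\item[(c)] the time needed to leave the valley is of the same order as $n$.
\end{enumerate}
The $p$-th central moment should then grow like $(\log n)^{2p-1}$ for $p>1/2$, and the prefactors were calculated in \cite{LMF99} by a non-rigorous renormalization group method. See \cite{ML02,IM05} for further discussion, and \cite{CG99} for simulations.

The rigorous results closest to this prediction are the quantitative localization theorems of Andreoletti \cite{And05} and of Bovier and Faggionato \cite{BF08}, and the annealed local limit theorem of Devulder \cite{Dev23}, who also announces a study of rates of localization. In these papers the degenerate environments are part of the error term, whereas here they give the main term. We are not aware of an earlier proof of the prediction, even at the level of the order of magnitude.

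In this paper we prove the prediction and identify the limiting law of the rare splittings. We also find that the universality of the prefactor needs a non-arithmeticity assumption, and that it can fail for two-valued environments. The rest of the introduction defines the model, states the results and describes the proof.

\subsection{Sinai's walk}

Let $\omega=(\omega_x)_{x\in\Z}$ be i.i.d.\ random variables in $(0,1)$ with law $\P$. Under the \emph{quenched} law $P^x_\omega$, the Markov chain $(X_n)$ starts at $x$, and jumps from $y$ to $y+1$ with probability $\omega_y$ and to $y-1$ otherwise. We omit $x$ when $x=0$, and write $E_\omega$ and $\Var_\omega$ for the quenched mean and variance. Let $\xi_x=\log\frac{1-\omega_x}{\omega_x}$. Throughout the paper we make Sinai's assumptions: for some constant $L<\infty$,
\begin{equation}\label{ass}
|\xi_0|\le L\ \text{ a.s.},\qquad \E\xi_0=0,\qquad \sigma^2:=\E\xi_0^2>0.
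\end{equation}
The \emph{potential} is defined by $V(0)=0$ and $V(x)-V(x-1)=\xi_x$. The chain is then the random walk on the network in which the edge $\{x,x+1\}$ has conductance $e^{-V(x)}$; see \cite{Zei04}.

\begin{definition}
Let $\GG$ be the closed subgroup of $\R$ generated by the support of $\xi_0$. The environment is \emph{non-arithmetic} if $\GG=\R$, and \emph{arithmetic with span $d$} if $\GG=d\Z$. We let $\fm$ be Lebesgue measure in the first case, and $d$ times counting measure on $d\Z$ in the second.
\end{definition}

Our limits are expressed through a standard Brownian motion $B$. Let $T^B$ be the first time that $B$ is at height $1$ above its running minimum. Let $\alpha$ be the time of the minimum of $B$ on $[0,T^B]$, and let $\beta=T^B-\alpha$. Let $\fn$ be the intensity, per unit decrease of the running minimum, of the lengths of those excursions above the minimum whose height is less than $1$. By It\^o's excursion theory (see \cite{NP89} and \cite[Chapter XII]{RY99}), $\alpha$ and $\beta$ are independent and
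\begin{equation}\label{laplace}
\E e^{-s^2\alpha/2}=\frac{\tanh s}{s},\qquad
\E e^{-s^2\beta/2}=\frac{s}{\sinh s},\qquad
\int(1-e^{-s^2y/2})\,\fn(\ud y)=s\coth s-1 .
\end{equation}
In particular $\E\alpha=2/3$ and $\E\beta=1/3$. Let $\ell,\ell'$ be copies of $T^B$ such that $\ell,\ell',\beta$ are independent. We define three measures on $(0,\infty)$ by
\begin{equation}\label{nu}
\begin{gathered}
\int f\,\ud\nu_a=\frac12\int(2+y)f(y)\,\fn(\ud y),\qquad
\int f\,\ud\nu_b=\frac12\int y\,\E f(\ell+y+\ell')\,\fn(\ud y),\\
\int f\,\ud\nu_c=\E\big[(1+\beta)f(\beta+\ell)\big].
\end{gathered}
\end{equation}
They will describe the distance between the two peaks in the cases (a), (b) and (c). Each of them gives mass at most $Cr^{-1/2}e^{-cr}$ to $(r,\infty)$.

\subsection{The thermal width}

\subsubsection{The non-arithmetic case}

Our first result is the prediction of \cite{LMF99}.

\begin{theorem}\label{thm:main}
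Assume \eqref{ass} and that the environment is non-arithmetic. Then for every $p>1/2$,
\[
\lim_{n\to\infty}\frac{\E\big[E_\omega|X_n-E_\omega X_n|^p\big]}{(\log n)^{2p-1}}=\frac{c_p}{\sigma^{2p}},
\]
where $c_p\in(0,\infty)$ is given by
\[
c_p=\frac2p\int y^p\,(\nu_a+\nu_b)(\ud y)+\int_0^1\frac{w(1-w)^p+(1-w)w^p}{w\log(1/w)}\,\ud w\int y^p\,\nu_c(\ud y).
\]
In particular,
\begin{equation}\label{variance}
\E\big[\Var_\omega(X_n)\big]\sim\frac{8\,(95+136\log2)}{315\,\sigma^4}\,(\log n)^3 .
\end{equation}
\end{theorem}

\subsubsection{Rare splittings in general environments}

To include arithmetic environments we need the local free energy at the bottom of a deep valley. Run a random walk $S$ with steps distributed as $\pm\xi_0$ until the first time $T$ at which it is at least $h$ above its running minimum. Lemma \ref{lem:local} below shows that
\[
\log\sum_{0\le k<T}\exp\Big(-S_k+\min_{i\le T}S_i\Big)\underset{h\to\infty}{\Longrightarrow}U^\pm
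\]
for some random variables $U^\pm\ge0$. Take $U^+$, $U^-$ and copies $\tilde U^+$, $\tilde U^-$, all independent, and define measures on $\R$ by
\[
\lambda^\pm=\fm*\Law(U^\pm-\tilde U^\pm),\qquad
\lambda_n=\fm*\Law\big(U^++U^-+\log(2/n)\big).
\]
In the non-arithmetic case all three are Lebesgue measure.

For a probability measure $Q$ on $\R$ let
\[
\Delta(Q)=\inf\{\delta>0:\ Q([a-\delta,a+\delta])\ge1-\delta\text{ for some }a\in\R\}
\]
be its Prokhorov distance from the set of point masses. A function $F$ of a probability measure is a \emph{test function} if it is bounded, uniformly continuous for the Prokhorov metric, invariant under translations and reflections of $\R$, and zero on $\{\Delta\le\delta\}$ for some $\delta>0$. We write $F[w,y]=F(w\delta_0+(1-w)\delta_y)$ and set
\begin{equation}\label{Lambda}
\begin{split}
\Lambda_n(F)={}&\iint F\Big[\frac1{1+e^{\e}},y\Big]\Big(\lambda^+(\ud\e)\,\nu_a(\ud y)+\lambda^-(\ud\e)\,\nu_b(\ud y)\Big)\\
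&+\iint F\big[\exp(-e^{-\e}),y\big]\,\lambda_n(\ud\e)\,\nu_c(\ud y).
\end{split}
\end{equation}

\begin{theorem}\label{thm:split}
Assume \eqref{ass}, and let $Q_n$ be the law of $\sigma^2X_n/(\log n)^2$ under $P_\omega$. Then for every test function $F$,
\[
\lim_{n\to\infty}\big((\log n)\,\E F(Q_n)-\Lambda_n(F)\big)=0 .
\]
\end{theorem}

Thus, to leading order, a quenched distribution which is not localized has exactly two peaks, and (a), (b) and (c) are the only causes. Together with a uniform integrability estimate, Theorem \ref{thm:split} gives the moments for every law satisfying \eqref{ass}.

\begin{corollary}\label{cor:moments}
Assume \eqref{ass}, let $p>1/2$, and let $F_p(Q)$ be the $p$-th absolute central moment of $Q$. Then
\[
\E\big[E_\omega|X_n-E_\omega X_n|^p\big]=\big(\Lambda_n(F_p)+o(1)\big)\,\sigma^{-2p}(\log n)^{2p-1}.
\]
\end{corollary}

\begin{remark}
If the environment has span $d$, then $\Lambda_n(F_p)$ is a positive, continuous, $d$-periodic function of $\log n$. Example \ref{ex:binary} shows that when $\xi_0=\pm d$ with $d$ large, $\E[\Var_\omega(X_n)]/(\log n)^3$ has no limit. Oscillations at low temperature were seen numerically by Chave and Guitter \cite{CG99} in a half-line version of this model.
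\end{remark}

The main difficulty is one of resolution. The weights of the two peaks depend on energy differences of order one, in a landscape of height $\log n$. An invariance principle for $V$ does not see such differences, and neither does a strong approximation, whose error is of order $\log\log n$. In addition, every discarded event must have probability $o(1/\log n)$.

We cut the potential into independent blocks at the times when it has reversed direction by $h$, with $h$ slightly smaller than $\log n$. This decomposition is due to Neveu and Pitman \cite{NP89} for Brownian motion, and it was developed for random walks in \cite{Dev23}. Section \ref{sec:block} studies one block. There we use the renewal theorem to obtain the law of its free energy at resolution $O(1)$, jointly with its macroscopic shape. Section \ref{sec:quenched} expresses the quenched distribution through a bounded number of blocks. In Section \ref{sec:proofs} we show that a splitting is caused by a single atypical block, so that all the others can be replaced by their Brownian limits. Finally, we compute the moments by using precise asymptotics on a middle range of distances and a rougher tail bound outside it, as is done for the annealed variance of a transient walk in \cite{CPX23}.

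\subsection{Future work}

Two natural cases are not covered here.
\begin{itemize}
\item The constant $c_p$ diverges as $p\downarrow1/2$. At $p=1/2$ all distances between $1$ and $(\log n)^2$ should contribute, and we expect growth of order $\log\log n$. A proof would require a version of Theorem \ref{thm:split} at intermediate scales.
\item We use the boundedness of $\xi_0$ to control overshoots. We do not know which moment assumption could replace it.
\end{itemize}

\subsection{Notation}\label{sec:notation}

We always take $n$ large, and we write
\[
\Gamma=\log n,\qquad K=(\log\Gamma)^2,\qquad h=\Gamma-K,\qquad N=\Gamma^2/\sigma^2 .
\]
Note that $e^{-cK}$ is smaller than any power of $1/\Gamma$. The constants $C,c>0$ do not depend on $n$ and may change from line to line. For a probability measure $Q$ on $\R$ let
\[
D_Q(r)=(Q\otimes Q)\{(x,x'):|x-x'|>r\}.
\]
It is immediate from the definitions that
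\begin{equation}\label{DeltaD}
\Delta(Q)>\delta\ \Longrightarrow\ D_Q(\delta)>\delta,
\qquad\quad
\Delta(Q)<r/2\ \Longrightarrow\ D_Q(r)\le2\Delta(Q).
\end{equation}

We let $S$ be a random walk with steps distributed as $\xi_0$ or as $-\xi_0$, with natural filtration $(\cF_k)$. It starts from $u$ under $\P_u$, and from $0$ if nothing is specified. Let $\eta=\inf\{k:S_k<0\}$ and $\eta_b=\inf\{k:S_k\ge b\}$. A \emph{block} is the path of $S$ up to the time $T$, where
\[
T=\inf\Big\{k:S_k-\min_{i\le k}S_i\ge h\Big\},\qquad M=-\min_{k\le T}S_k,\qquad Z=\sum_{0\le k<T}e^{-S_k}.
\]
We let $m$ be the first time at which $S=-M$. The \emph{Gibbs measure} of the block is $\pi(k)=e^{-S_k}/Z$, $0\le k<T$. The following standard facts hold for both signs of the steps.

\begin{description}
\item[Ruin estimates.] Optional stopping for $S_k$ and $S_k^2-\sigma^2k$ gives, for $u\ge0$ and $b,r>0$,
\begin{equation}\label{ruin}
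\frac{u\wedge b}{b+L}\le\P_u(\eta_b<\eta)\le\frac{u+L}{b},\qquad \P_u(\eta>r)\le\frac{C(1+u)}{\sqrt r}.
\end{equation}
\item[Green function.] The process $e^{-S_k/4}-c\sum_{i<k}e^{-S_i/4}$ is a martingale for a suitable $c>0$. Stopping it at $\eta$ gives
\begin{equation}\label{green}
\sup_{u\ge0}\E_u\sum_{k<\eta}e^{-S_k/4}\le C.
\end{equation}
\item[Length of a block.] For $b\ge1$ the walk increases by at least $b$ in $\lceil Cb^2\rceil$ steps with probability at least $c$. Hence
\begin{equation}\label{rise}
\P\big(S_k-S_i<b\text{ for all }i\le k\le t\big)\le Ce^{-ct/b^2}.
\end{equation}
\item[Ladder excursions.] Let $0=\gamma_0<\gamma_1<\cdots$ be the strict descending ladder epochs, let $H_j=-S_{\gamma_j}$, and let $\mu=\E H_1$. The excursions between ladder epochs are i.i.d. An excursion is \emph{high} if it reaches a height of at least $h$ above its starting point, and \emph{low} otherwise. The block ends during the first high excursion. Optional stopping gives
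\begin{equation}\label{ph}
p_h:=\P(\eta_h<\eta)\sim\mu/h .
\end{equation}
\end{description}

\section{Results for a single block}\label{sec:block}

In this section we prove upper bounds for the atypical behavior of a block, followed by two precise limit theorems. The sign in $U^\pm$ and $\lambda^\pm$ is that of the steps of $S$.

\subsection{Upper bounds}

The first lemma contains the bounds that must be of exactly the right order.

\begin{lemma}\label{lem:upper}
There is $c_0>0$ such that the following hold.
\begin{enumerate}
\item[(i)] $\E e^{c_0T/N}\le C$.
\item[(ii)] For every integer $z\ge0$ and every $\cF_z$-measurable real $t$,
\[
\E\Big[e^{c_0(T-z)/N}\sum_{z\le k<T}e^{-S_k-t};\ M\le t\ \Big|\ \cF_z\Big]\le\frac C\Gamma .
\]
In particular, $\E[e^{c_0T/N};\,|\log Z-t|\le1]\le C/\Gamma$ for all $t\in\R$.
\item[(iii)] $\E[e^{c_0T/N}D_\pi(r)^{1/2}]\le Cr^{-1/2}$ for all $r>0$.
\end{enumerate}
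\end{lemma}

\begin{proof}
By \eqref{ruin}, \eqref{rise} and the Markov property at time $\lfloor r/2\rfloor$, we can choose $c_0$ so that for $u\ge0$,
\begin{equation}\label{survive}
\P(T>r)\le Ce^{-2c_0r/N},\qquad
\P_u(\eta\wedge T>r)\le C\min\Big\{1,\frac{1+u}{\sqrt r}\Big\}e^{-2c_0r/N}.
\end{equation}
This gives (i). Next, split the times after $r\ge0$ into windows of length $N$, and apply \eqref{green} at the start of each window. Together with \eqref{survive} this gives
\begin{equation}\label{wgreen}
\E_u\sum_{r\le k<\eta\wedge T}e^{c_0k/N}e^{-S_k/4}\le C\min\Big\{1,\frac{1+u}{\sqrt r}\Big\}.
\end{equation}
On $\{M\le t\}$ the walk $S+t$ is non-negative up to time $T$, and $S_T+t\ge h$. Also, $T-k$ is at most the length of the block started afresh at time $k$. We use \eqref{ruin} when $T-k\le N$ and \eqref{survive} otherwise. On the event $\{k<T,\ \min_{i\le k}S_i\ge-t\}$ this yields
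\begin{equation}\label{escape}
\E\big[e^{c_0(T-k)/N};\,M\le t\mid\cF_k\big]\le C(1+S_k+t)/\Gamma .
\end{equation}
Applying \eqref{escape} to each term of the sum in (ii), and then \eqref{wgreen} at time $z$, proves the first claim in (ii). The second claim follows because $M\le\log Z$.

For (iii), we use $Z\ge e^{\lceil M\rceil-1}$ and the subadditivity of the square root to get
\[
D_\pi(r)^{1/2}\le C\sum_{t=0}^\infty\ind_{\{M\le t\}}\sum_{k\ge0}\ \sum_{k+r<k'<T}e^{-(S_k+t)/2}e^{-(S_{k'}+t)/2}.
\]
Apply \eqref{escape} at time $k'$, apply \eqref{wgreen} at time $k$, and sum over $t\ge-\min_{i\le k}S_i$. The expectation in (iii) is then at most
\[
\frac{C}{\Gamma\sqrt r}\,\E\sum_{k<T}e^{c_0k/N}\exp\Big(-\tfrac14\big(S_k-\min_{i\le k}S_i\big)\Big).
\]
Consider the terms with $jN\le k<(j+1)N$. Given the past, the expected number of ladder excursions that remain before $T$ is at most $1+1/p_h\le C\Gamma$. By \eqref{green}, applied to each of them, these terms contribute at most $C\Gamma e^{c_0j}\P(T>jN)$ to the expectation. Summing over $j$ proves (iii).
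\end{proof}

We also need some rougher bounds, in which we can afford to lose powers of $K$.

\begin{definition}
A block is called
\begin{itemize}
\item \emph{short} if $M\le2K$;
\item \emph{regular} if $T\le\Gamma^3$ and $S_k\le h-K$ for all $k\le m$;
\item \emph{sharp} if $S_k>-M+K$ for all $k<T$ with $|k-m|>\sqrt\Gamma$, and $S_k<S_T-K$ for all $m\le k<T-\sqrt\Gamma$.
\end{itemize}
\end{definition}

\begin{lemma}\label{lem:crude}
We have
\begin{align*}
\P(\text{short})&\le CK/\Gamma, & \P(\text{not regular})&\le CK^2/\Gamma^2,\\
\P(\text{not sharp})&\le CK\Gamma^{-1/4}, & \P(\text{short and not sharp})&\le CK^2\Gamma^{-5/4}.
\end{align*}
\end{lemma}

\begin{proof}
The first bound is \eqref{ruin} for $S+2K$. If $S_k>h-K$ for some $k\le m$, then the walk exceeds $h-K$ before going below $-K$, and afterwards returns to $(-\infty,0]$ before reaching $h$. Each of these steps has probability at most $CK/\Gamma$. With \eqref{survive} this gives the second bound.

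Suppose that $iK\le M<(i+1)K$ for an integer $i\ge0$, and that the first condition of sharpness fails. Let $\rho_i$ be the first time at which $S\le-(i-1)K$. Then $\rho_i<T$, and $S$ is again at most $-(i-1)K$ at some time in $(\rho_i+\sqrt\Gamma,T)$. So the walk $S+(i+1)K$, which is at most $2K$ at time $\rho_i$, first stays non-negative for $\sqrt\Gamma$ steps. It later goes from $[0,2K]$ to $[h,\infty)$ without becoming negative. By \eqref{ruin} the probability of all this is at most
\[
\P(\rho_i<T)\cdot CK\Gamma^{-1/4}\cdot CK/\Gamma .
\]
Only $i\le2$ is possible for a short block. In general $\sum_i\P(\rho_i<T)\le2+\E M/K\le C\Gamma/K$, since $\E M\le L/p_h$.

Finally, let $T'$ be the first time at which $S$ is at least $h-K$ above its running minimum. The second condition of sharpness holds if $T-T'\le\sqrt\Gamma$. Given $\cF_{T'}$, this fails with probability at most $CK\Gamma^{-1/4}$, by \eqref{ruin} for $-S$. For a short block we also have $\min_{k\le T'}S_k\ge-2K$, which is an event in $\cF_{T'}$ of probability at most $CK/\Gamma$.
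\end{proof}

\subsection{A local limit theorem for the free energy}

Let $\bar\pi$ be the image of $\pi$ under $k\mapsto k/N$, and let $B_n(s)=S_{\lfloor Ns\rfloor}/\Gamma$. Donsker's theorem and Lemma \ref{lem:crude} give
\begin{equation}\label{typical}
(\bar\pi,\ m/N,\ T/N)\Longrightarrow(\delta_\alpha,\ \alpha,\ \alpha+\beta).
\end{equation}

A block consists of a geometric number $J$ of low excursions, followed by an independent \emph{ascent to $h$}. By this we mean a walk $S^*$ conditioned on $\{\eta_h<\eta\}$ and stopped at $\eta^*=\eta_h$. Define
\[
\zeta^*=\sum_{k<\eta^*}e^{-S^*_k},\qquad
\zeta_j=\sum_{\gamma_{j-1}\le k<\gamma_j}e^{-S_k-H_{j-1}},\qquad
Y_j=\sum_{i=1}^je^{-H_i}\zeta_i .
\]
Note that $\zeta^*\ge1$. By \eqref{green}, $Y_j$ increases to an integrable limit $Y$. We have
\begin{equation}\label{reverse}
Ze^{-M}=\zeta^*+\sum_{i=1}^Je^{-(H_J-H_{i-1})}\zeta_i .
\end{equation}
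Reversing the order of the $J$ low excursions preserves their law, does not change $m=\gamma_J$ or $M=H_J$, and turns the last sum into $Y_J$.

The convergence of a walk seen from its minimum is classical \cite{Gol84,Ber93}. We need it jointly with Donsker's theorem, and we prove this version in Appendix \ref{app}.

\begin{lemma}\label{lem:local}
In this lemma $h$ and $\Gamma$ may be any sequences tending to infinity with $h/\Gamma\to1$. There is a random variable $\zeta\ge1$ such that $(\zeta^*,\eta^*/N)\Rightarrow(\zeta,\beta)$, with $\zeta$ and $\beta$ independent. Let $U^\pm=\log(\zeta+Y)$, where $\zeta$, $Y$ and $B$ are independent. Then
\begin{enumerate}
\item[(i)] $(B_n,\ \log Z-M)\Rightarrow(B,U^\pm)$;
\item[(ii)] $\big(B_n,\ \log\sum_{k<z}e^{-S_k}+\min_{k<z}S_k\big)\Rightarrow(B,U^\pm)$ if $z=\lceil uN\rceil$ with $u>0$ fixed.
\end{enumerate}
\end{lemma}

The next lemma is the source of all the factors $1/\log n$ in our results.

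\begin{lemma}\label{lem:llt}
Let $f\in C_c(\R)$ and $g\in C_b(\R^2)$. Uniformly in $t\in[K/2,K]$,
\[
\Gamma\,\E\big[f(\log Z-t)\,g(m/N,T/N)\big]=\E\Big[\int f(v+U^\pm-t)\,\fm(\ud v)\Big]\,\E g(0,\beta)+o(1).
\]
\end{lemma}

\begin{proof}
By \eqref{reverse} and the reversal of the excursions, the left side equals
\[
\Gamma p_h\,\E\sum_{j\ge0}\ind_{\{\text{the first $j$ excursions are low}\}}\,f\big(H_j+\log(\zeta^*+Y_j)-t\big)\,g\Big(\frac{\gamma_j}N,\frac{\gamma_j+\eta^*}N\Big),
\]
where the ascent is independent of $S$. The increments of $j\mapsto H_j+\log(\zeta^*+Y_j)$ are at least those of $H_j$, which are i.i.d.\ and strictly positive. By the strong Markov property, the number of $j$ for which the factor $f$ is non-zero therefore has a bounded second moment, uniformly in $n$ and $t$.

All these $j$ satisfy $H_j\le K+C$. By \eqref{ruin}, the first passage of $S$ below $-K-C$ takes time $o(N)$ in probability, and with probability $1-o(1)$ no high excursion precedes it. By the Cauchy--Schwarz inequality, we may thus drop the indicator and replace the last factor by $g(0,\eta^*/N)$, at a cost of $o(1)$. The same second moment bound holds with $Y_{j\wedge l}$ in place of $Y_j$. Since $f$ is uniformly continuous, this further replacement causes an error which tends to $0$ as $l\to\infty$, uniformly in $n$ and $t$.

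The support of $H_1$ generates the closed group $\GG$. Indeed, let $x>0>y$ lie in the support of the steps. Then $-y$ is in the support of $H_1$. Moreover, either $x\in y\Z$, or the first negative term of $x+y,x+2y,\dots$ is in the support of $-H_1$. The key renewal theorem \cite[Chapter XI]{Fel71} therefore gives
\[
\sum_{j\ge0}\E f(H_j-s)-\frac1\mu\int f(v-s)\,\fm(\ud v)\underset{s\to\infty}{\longrightarrow}0,
\]
and both terms are bounded in $s$. Condition on the ascent and on the first $l$ excursions, and apply this to $(H_j-H_l)_{j\ge l}$ with $s=t-H_l-\log(\zeta^*+Y_l)$. This $s$ tends to infinity in probability, so the terms with $j<l$ are negligible. Since $H_l\in\GG$ and $\Gamma p_h\to\mu$, we obtain
\[
\E\Big[g(0,\eta^*/N)\int f\big(v+\log(\zeta^*+Y_l)-t\big)\,\fm(\ud v)\Big]+o(1).
\]
The functions $x\mapsto\int f(v+x-t)\,\fm(\ud v)$, $t\in\R$, are uniformly bounded and equicontinuous. We conclude by applying Lemma \ref{lem:local} and then letting $l\to\infty$.
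\end{proof}

\subsection{Splitting of the Gibbs measure}

We can now describe a block whose Gibbs measure is far from a point mass.

\begin{proposition}\label{prop:block}
Let $G(Q,t)$ be a bounded continuous function of a probability measure $Q$ and a number $t\ge0$, which vanishes when $\Delta(Q)\le\delta$ for some $\delta\in(0,1)$. Then $\Gamma\,\E G(\bar\pi,T/N)\to\int G\,\ud\Theta^\pm$, where
\[
\int G\,\ud\Theta^\pm=\iint\E\,G\Big(\frac{\delta_\alpha+e^{\e}\delta_{\alpha+y}}{1+e^{\e}},\ \alpha+y+\beta\Big)\,\lambda^\pm(\ud\e)\,\fn(\ud y).
\]
\end{proposition}

\begin{proof}
The idea is to cut the block at a deterministic time between the two peaks, and to apply Lemma \ref{lem:llt} when the walk comes back near the level of the first peak.

\smallskip\noindent\textbf{Reduction to one cut.}
By Lemma \ref{lem:upper}(iii) and \eqref{DeltaD}, we may assume that $G$ vanishes for $t\ge t_0$, with $t_0$ fixed. Write $w_u(Q)=Q((-\infty,u))$. Suppose that $Q$ is supported in $[0,t_0]$ and $\Delta(Q)>\delta$. Then one of the points $u\in\frac\delta2\Z\cap(0,t_0]$ within distance $\delta$ of a median of $Q$ has $w_u(Q)\in[\delta/2,1-\delta/2]$. Let $\varphi\ge0$ be continuous, compactly supported in $(0,1)$, and equal to $1$ on this interval. On the measures that concern us we then have
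\[
G=\sum_u\varphi(w_u)\,\frac{G}{\max\{1,\sum_{u'}\varphi(w_{u'})\}},
\]
where both sums run over $\frac\delta2\Z\cap(0,t_0]$. The fraction is bounded and $\Theta^\pm$-a.e.\ continuous. It is therefore enough to prove, for fixed $u>0$, the weak convergence
\begin{equation}\label{cut}
\Gamma\,\E\big[\varphi(w_u(\bar\pi));\ (\bar\pi,T/N)\in\cdot\,\big]\longrightarrow\varphi(w_u)\,\Theta^\pm .
\end{equation}

Let $z=\lceil uN\rceil$. Only the event $\{z<T\}$ contributes to \eqref{cut}. On this event $w_u(\bar\pi)=1/(1+e^\e)$, where
\[
t=\log\sum_{k<z}e^{-S_k},\qquad \e=\log\sum_{z\le k<T}e^{-S_k}-t .
\]
Thus only $E_1=\{z<T,\ |\e|\le A\}$ contributes, for some constant $A$. On $E_1$ we have $M\le t+A$, so $\P(E_1\mid\cF_z)\le C/\Gamma$ by Lemma \ref{lem:upper}(ii). Hence we may discard any event in $\cF_z$ of probability $o(1)$, as well as any event of probability $o(1/\Gamma)$.

Let $m_z$ be the first time of the minimum of $S$ on $[0,z)$. We have $0\le t+S_{m_z}\le\log z$. The minimum of $B$ on $[0,u]$ is a.s.\ attained at a single time, which is smaller than $u$. By Donsker's theorem we may therefore assume that $S_z>-t+K$, and that all but a fraction $o(1)$ of the sum defining $t$ comes from times within $o(N)$ of $m_z$. We may also assume that $T\le\Gamma^3$.

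\smallskip\noindent\textbf{Restarting the walk.}
Let $\rho=\inf\{k\ge z:S_k\le-t+K\}$. The times in $[z,\rho\wedge T)$ contribute at most $\Gamma^3e^{-K}$ to $e^\e$. In particular $\rho<T$ on $E_1$, and from now on we work on the event $\{\rho<T\}\in\cF_\rho$. Let $S'_k=S_{\rho+k}-S_\rho$, let $T',m',Z'$ refer to the block of $S'$, and set
\[
t'=t+S_\rho\in[K-L,K],\qquad \e'=\log Z'-t',\qquad E_2=\{|\e'|\le A\}.
\]
We have $\P(E_2\mid\cF_\rho)\le C/\Gamma$, and always $T\le\rho+T'$.

On $E_1\cup E_2$ we have $S_k\ge S_\rho-2K$ for all $k\le T$. So $S'$ reaches $h-2K$ by time $T-\rho$, without first going below $-2K$. The probability that $S'$ reaches $h-2K$ before going below $-2K$ is at most $CK/\Gamma$. After this, $S'$ reaches $h$ within $\sqrt\Gamma$ further steps, except with conditional probability $CK\Gamma^{-1/4}$. Hence, on $E_1\cup E_2$ and outside an event of probability $o(1/\Gamma)$, we have $0\le\rho+T'-T\le\sqrt\Gamma$, and $S'\ge h/2$ between the times $T-\rho$ and $T'$. In particular $\e-\e'=o(1)$.

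We may thus replace $(\e,T)$ by $(\e',\rho+T')$. On $E_2$ the block of $S'$ is short. By Lemma \ref{lem:crude}, we may assume that it is sharp and regular, so that its Gibbs measure concentrates near $m'$. Up to $o(1)$ in the Prokhorov metric, $\bar\pi$ is then
\[
\frac{\delta_{m_z/N}+e^{\e'}\delta_{(\rho+m')/N}}{1+e^{\e'}} .
\]

\smallskip\noindent\textbf{Passing to the limit.}
Apply Lemma \ref{lem:llt} to $S'$, conditionally on $\cF_\rho$. The result depends on $t'$ only modulo $\GG$, and $t'\equiv t+S_{m_z}$ modulo $\GG$. By Lemma \ref{lem:local}(ii),
\[
\big(t+S_{m_z},\ m_z/N,\ \rho/N,\ \ind_{\{\rho<T\}}\big)\Longrightarrow\big(\tilde U^\pm,\ g_u,\ d_u,\ \ind_{\{d_u<T^B\}}\big).
\]
Here $(g_u,d_u)$ is the excursion interval of $B$ above its minimum that contains $u$, and $\tilde U^\pm$ is independent of $B$. It follows that for $f\in C_c(\R)$ and $g\in C_b(\R^3)$,
\[
\Gamma\,\E\Big[f(\e')\,g\Big(\frac{m_z}N,\frac{\rho+m'}N,\frac{\rho+T'}N\Big);\ \rho<T\Big]
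\longrightarrow\int f\,\ud\lambda^\pm\cdot\E\big[g(g_u,d_u,d_u+\beta');\ d_u<T^B\big],
\]
where $\beta'$ is a copy of $\beta$ independent of $B$.

Let $\kappa_l$ be the hitting time of $-l$ by $B$. Excursions of height at least $1$ have intensity $1$, so the compensation formula gives $\P(\alpha\in\cdot)=\int_0^\infty\P(\kappa_l\in\cdot\,,\ \kappa_l<T^B)\,\ud l$. Applying the same formula to the excursions of height less than $1$, we get for bounded $\psi$
\[
\E\big[\psi(g_u,d_u);\ d_u<T^B\big]=\int\E\big[\psi(\alpha,\alpha+y);\ \alpha<u<\alpha+y\big]\,\fn(\ud y).
\]
This proves \eqref{cut}.
\end{proof}

\section{The quenched distribution in terms of blocks}\label{sec:quenched}

\subsection{Stationary decomposition of the potential}

For $x\in\Z$ let $y(x)$ be the largest $y<x$ such that the oscillation of $V$ on $[y,x]$ is at least $h$. Then $V(y(x))$ is either the minimum or the maximum of $V$ on $[y(x),x]$. We call $x$ \emph{rising} in the first case and \emph{falling} in the second. This type depends only on $(\xi_z)_{z\le x}$.

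Suppose that $x-1$ is rising and $x$ is falling. Then $y(x)>y(x-1)$. So $V$ oscillates by less than $h$ on $[y(x),x-1]$, and $V(x)$ is the minimum on $[y(x),x]$. It follows that the next change of type occurs exactly when $V$ first rises at least $h$ above its minimum since $x$. The symmetric statement holds for a change from falling to rising.

Let $\P^0$ be $\P$ conditioned on the event that $-1$ is rising and $0$ is falling. Under $\P^0$, let $\cdots<\tau_{-1}<\tau_0=0<\tau_1<\cdots$ be the points where the type changes. The $j$-th block is
\[
S^{(j)}_k=(-1)^j\big(V(\tau_j+k)-V(\tau_j)\big),\qquad 0\le k\le T_j:=\tau_{j+1}-\tau_j ,
\]
and we write $M_j,m_j,Z_j,\bar\pi_j$ for the associated quantities. By the strong Markov property, the blocks with $j\ge0$ are independent, and they are distributed as in Section \ref{sec:block} with steps $(-1)^j\xi_0$. The same holds for all $j\in\Z$, because $\P^0$ is invariant under the shift by $\tau_2$. If $\vartheta$ denotes the shift of the environment, Kac's formula gives
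\begin{equation}\label{kac}
\E\,\Phi(\omega)=\frac1{\E^0\tau_2}\,\E^0\sum_{0\le x<\tau_2}\Phi(\vartheta^x\omega)
\end{equation}
for bounded $\Phi$. By \eqref{typical} and Lemma \ref{lem:upper}(i), $\E^0\tau_2\sim2N$.

Let $x_j=\tau_j+m_j$. This is a minimum of $V$ for even $j$ and a maximum for odd $j$. We call $[x_{j-1},x_j]$ the \emph{$j$-th slope}. By construction, $V$ takes its extreme values on a slope at the endpoints, and it makes no move of size $h$ or more against the direction of the slope. The height of the $j$-th slope satisfies
\begin{equation}\label{height}
h+M_j\le|V(x_j)-V(x_{j-1})|\le h+L+M_j .
\end{equation}
Let $\pi_j$ be the Gibbs measure of block $j$, placed on $[\tau_j,\tau_{j+1})$. That is,
\[
\pi_j(y)=\frac{e^{-(-1)^jV(y)}}{W_j},\qquad W_j=\sum_{\tau_j\le y<\tau_{j+1}}e^{-(-1)^jV(y)} .
\]
Finally, define
\[
q_x=\pi_1((-\infty,x)),\qquad \e_j=\log(2W_{j-1}W_j/n),\qquad a_j=\exp(-e^{-\e_j}).
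\]
We will use that $\e_j=\log Z_j-t_j$, where
\begin{equation}\label{tj}
t_j=\log(n/2)-(\log Z_{j-1}-M_{j-1})-\big(S^{(j-1)}_{T_{j-1}}+M_{j-1}\big)
\end{equation}
depends only on block $j-1$. The last bracket in \eqref{tj} belongs to $\GG\cap[h,h+L]$.

\subsection{Approximation of the quenched distribution}

Only the blocks with $|j|\le6$ will matter. Let $\cG_\emptyset$ be the event that all of them are regular and none is short. For $|j|\le6$, let $\cG_j$ be the event that all of them are regular and sharp, and that block $j$ is the only short one. Let $\cG$ be the union of these disjoint events. By Lemma \ref{lem:crude} and independence,
\begin{equation}\label{good}
\P^0(\cG^c)\le CK^2\Gamma^{-5/4}.
\end{equation}
To avoid parity issues, we let $Q^x$ be the law of $X_n\wedge X_{n+1}$ under $P^x_\omega$.

\begin{proposition}\label{prop:quenched}
Let $n$ be large and $0\le x<\tau_2$.
\begin{enumerate}
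\item[(i)] On $\cG_\emptyset$, the total variation distance between $Q^x$ and $(1-q_x)\pi_0+q_x\pi_2$ is at most $e^{-K/6}$.
\item[(ii)] On $\cG_j$, suppose that $x$ is at distance more than $2\sqrt\Gamma$ from both $x_{-1}$ and $x_1$. Let $i=0$ if $x<x_1$ and $i=2$ otherwise, and let
\[
Q^x_*=\begin{cases}
a_j\delta_{x_i}+(1-a_j)\delta_{x_{i-2}}&\text{if }j=i,\\
a_j\delta_{x_i}+(1-a_j)\delta_{x_{i+2}}&\text{if }j=i+1,\\
\delta_{x_i}&\text{otherwise.}
\end{cases}
\]
Then there is a coupling of $Q^x$ and $Q^x_*$ under which the two variables differ by at most $2\sqrt\Gamma$ with probability at least $1-e^{-K/6}$.
\end{enumerate}
\end{proposition}

The proof uses two classical ideas from metastability: comparison with a reflected walk in equilibrium, as in \cite{Gol84}, and the approximately exponential law of escape times, as in \cite{Ald82,BF08}.

\begin{proof}
For $|j|\le5$, define $\hat W_j$ and $\hat\pi_j$ in the same way as $W_j$ and $\pi_j$, but on the larger interval $[x_{j-1},x_{j+1})$. Define $\hat\e_j$ and $\hat a_j$ accordingly. We first describe $Q^x$ through these quantities. Throughout the proof $i$ is even.

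\smallskip\noindent\textbf{Network estimates.}
For a site $v$ let $c(v)\le Ce^{-V(v)}$ be the total conductance at $v$, and let $r(v)$ be the resistance between $v$ and the lower end of its slope. Slopes have length at most $2\Gamma^3$ and contain no reverse move of size $h$. Hence the sum of $c(v)r(v)$ over any three slopes is at most
\[
R:=C\Gamma^6e^h=C\Gamma^6ne^{-K}.
\]
This has two consequences.

First, the expected number of visits to $v$ before the lower end of its slope is hit is at most $c(v)r(v)$. So the mean hitting time of $\{x_i,x_{i+2}\}$ from any point of $[x_i,x_{i+2}]$ is at most $R$. The same is true from $[x_{i-1},x_i]$ if the walk is reflected at $x_{i-1}$.

Second, $(f(v)-f(x_i))^2\le r(v)\mathcal E(f)$ for $v\in[x_{i-1},x_{i+1}]$, where $\mathcal E$ is the Dirichlet form of this interval. So the walk reflected at $x_{i-1}$ and $x_{i+1}$ has spectral gap at least $1/R$.

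We also use that the walk started from $b$ hits $y$ before returning to $b$ with probability at most $Ce^{V(b)-V(y)}$. Therefore
\begin{equation}\label{barrier}
P_\omega^b(\text{$y$ is hit by time }t)\le Cte^{V(b)-V(y)} .
\end{equation}

\smallskip\noindent\textbf{Equilibrium in a valley.}
Let $s=\lfloor ne^{-K/2}\rfloor$, so that $R/s\le C\Gamma^6e^{-K/2}$. The walk reflected at $x_{i\pm1}$ is bipartite, so its spectrum is symmetric. Its stationary mass at $x_i$ is at least $c\Gamma^{-3}$. Started from $x_i$, its law at time $t$ is thus within $C\Gamma^{3/2}e^{-t/R}$ of the stationary law conditioned on the appropriate parity. Under this conditioned law, the left endpoint of the next edge crossed has law exactly $\hat\pi_i$. If both slopes adjacent to $x_i$ have height at least $H$, we conclude from \eqref{barrier} that
\begin{equation}\label{mix}
\big\|P_\omega^{x_i}(X_t\wedge X_{t+1}\in\cdot)-\hat\pi_i\big\|_{\mathrm{TV}}\le Cte^{-H}+e^{-K},\qquad t\ge s .
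\end{equation}
If neither of the blocks $i,i+1$ is short, then we can take $H=\Gamma+K$ by \eqref{height}. The right side is then at most $Ce^{-K}$ for $t\le n$.

\smallskip\noindent\textbf{Escape over a short slope.}
Suppose that block $i+1$ is short, and let $b=x_i$ and $b'=x_{i+2}$. We claim that for $n-s\le t\le n$,
\begin{equation}\label{twostate}
\big\|P_\omega^{b}(X_t\wedge X_{t+1}\in\cdot)-\hat a_{i+1}\hat\pi_i-(1-\hat a_{i+1})\hat\pi_{i+2}\big\|_{\mathrm{TV}}\le C\Gamma^6e^{-K/4}.
\end{equation}
If block $i$ is short, the same argument gives the corresponding statement with $\hat a_i$ and $\hat\pi_{i-2}$.

By \eqref{barrier}, at a cost of $Ce^{-K}$ we may reflect the walk at $x_{i-1}$. Let $\cT$ be the hitting time of $b'$. Its mean from $b$ is
\[
\bar t=\sum_{b\le y<b'}e^{V(y)}\Big(e^{-V(y)}+2\sum_{x_{i-1}\le z<y}e^{-V(z)}\Big).
\]
Compare this with $\hat t:=2\hat W_i\hat W_{i+1}$, for which $\hat a_{i+1}=e^{-n/\hat t}$. The two double sums differ only in terms with $x_i\le y\le z<x_{i+1}$ or $x_{i+1}\le z\le y<x_{i+2}$. These terms have $V(y)-V(z)<h$, so $|\bar t-\hat t|\le CR$.

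If $\hat t<ne^{-K/4}$, then both $P^b_\omega(\cT>n/2)$ and $\hat a_{i+1}$ are at most $Ce^{-K/4}$. In this case \eqref{twostate} follows from \eqref{mix} for the valley of $b'$.

Now suppose that $\hat t\ge ne^{-K/4}$. Let $f(k)=P_\omega^b(\cT>k)$ and $I(k)=E^b_\omega(\cT-k)^+$. Apply the strong Markov property at the first visit to $\{b,b'\}$ from time $k$ on. For every integer $l\ge1$ this gives
\[
\bar t\,\big(f(k+l)-R/l\big)\le I(k)\le\bar t f(k)+R .
\]
The function $I$ is $1$-Lipschitz and $I(0)=\bar t$. Taking $l=\lceil(R\bar t)^{1/2}\rceil$, we get $f(k)=I(k)/\bar t+O((R/\bar t)^{1/2})$ for all $k\ge0$. Since $I(k+1)=I(k)-f(k)$, iteration gives
\[
f(k)=(1-1/\bar t)^k+O\big((R/\bar t)^{1/2}\big).
\]
In particular $f(k)=\hat a_{i+1}+O(e^{-K/4})$ for $n-3s\le k\le n$.

Let $\rho$ be the minimum of $\cT$ and the time of the first visit to $b$ from time $t-2s$ on. Then $\rho\le t-s$ except with probability $R/s$. Hence $P_\omega^b(X_\rho=b)$ lies between $f(t-s)-R/s$ and $f(t-2s)$. We now apply \eqref{mix} from time $\rho$. If $X_\rho=b'$, the error is at most $Ce^{-K}$. If $X_\rho=b$, the remaining time is at most $2s$, and the height $H$ of the short slope satisfies $C\Gamma^6e^H\ge\hat t\ge ne^{-K/4}$. The error is then at most $C\Gamma^6e^{-K/4}$. This proves \eqref{twostate}.

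\smallskip\noindent\textbf{The initial descent.}
Let $i\in\{-2,0\}$ be such that $x_i\le x<x_{i+2}$. From $x$, the walk hits $\{x_i,x_{i+2}\}$ by time $s$ except with probability $R/s$. It hits $x_{i+2}$ first with probability exactly $\hat q=\hat\pi_{i+1}((-\infty,x))$. Therefore
\begin{equation}\label{hatapprox}
\|Q^x-(1-\hat q)\mu_i-\hat q\mu_{i+2}\|_{\mathrm{TV}}\le e^{-K/5}.
\end{equation}
Here, for even $k$, we set $\mu_k=\hat\pi_k$ if neither of the blocks $k,k+1$ is short. Otherwise $\mu_k$ is the mixture given by \eqref{twostate} or by its mirror image.

\smallskip\noindent\textbf{Removing the hats.}
Consider the energy $(-1)^j(V(y)-V(x_j))$ of a site $y\in[x_{j-1},x_{j+1})$ outside block $j$. If $y=\tau_{j+1}+k$ with $k\ge0$, it is at least $h-S^{(j+1)}_k\ge K$, by regularity. If $y=\tau_{j-1}+k<\tau_j$, it equals
\begin{equation}\label{energy}
M_j+S^{(j-1)}_{T_{j-1}}-S^{(j-1)}_k>M_j .
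\end{equation}
Hence
\begin{equation}\label{hats}
1\le\hat W_j/W_j\le1+2\Gamma^3e^{-(M_j\wedge K)} .
\end{equation}
Since $\pi_j$ is $\hat\pi_j$ conditioned on block $j$, part (i) follows from \eqref{hatapprox} and \eqref{hats}. (If $x<x_0$, note that $\pi_{-1}((-\infty,x))=1$ and $q_x=0$.)

For (ii), we first check that each $\hat\pi_k$ gives mass at most $C\Gamma^3e^{-K}$ to the sites at distance more than $2\sqrt\Gamma$ from $x_k$. For sites in block $k$ this is the first condition of sharpness, and sites in block $k+1$ were treated above. Sites in block $k-1$ have energy greater than $K$ if $M_k>K$, by \eqref{energy}. If $M_k\le K$, then $m_k\le\sqrt\Gamma$ by the sharpness of block $k$. In that case the sites before $\tau_k-\sqrt\Gamma$ have energy greater than $K$, by \eqref{energy} and the sharpness of block $k-1$.

In particular $\hat q$ is within $C\Gamma^3e^{-K}$ of $0$ or $1$, and it selects the valley stated in (ii). It remains to compare $\hat a_j$ with $a_j$ when $j\in\{0,1,2,3\}$. If $M_j\ge K/2$, then $|\hat\e_j-\e_j|\le C\Gamma^3e^{-K/2}$ by \eqref{hats}. If $M_j<K/2$, then $\e_j\le\hat\e_j\le-K/4$ by \eqref{height}. In both cases $|\hat a_j-a_j|\le e^{-K/3}$, and (ii) follows.
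\end{proof}

\section{Proofs of the main results}\label{sec:proofs}

Almost every environment can be written uniquely as $\vartheta^x\omega$, with $\omega$ in the event defining $\P^0$ and $0\le x<\tau_2$. Let $\mathcal B$ be the set of environments for which $\omega\notin\cG$, or $x$ is within $2\sqrt\Gamma$ of $x_{-1}$ or $x_1$. By \eqref{kac}, \eqref{good}, Lemma \ref{lem:upper}(i) and H\"older's inequality,
\begin{equation}\label{bad}
\P(\mathcal B)\le\Gamma^{-6/5}.
\end{equation}
Outside $\mathcal B$ we can apply Proposition \ref{prop:quenched}.

\subsection{Tail estimates}

The following bound provides the uniform integrability that we need. The square root is there to handle the moments of order $p<1$.

\begin{lemma}\label{lem:tail}
For all large $n$ and all $r>0$,
\[
\Gamma\,\E\big[D_{Q_n}(r)^{1/2}\big]\le Cr^{-1/2}e^{-cr^{1/3}} .
\]
\end{lemma}

\begin{proof}
The bound is trivial if $rN\le2$. Since $X_n$ and $X_n\wedge X_{n+1}$ differ by at most one, it suffices to prove it for $D:=D_{Q^0}(rN)$ in place of $D_{Q_n}(r)$.

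We begin with a rough estimate. Let $r\ge1$ and $H=2r^{1/3}\Gamma$. By \eqref{rise}, except with probability $Ce^{-cr^{1/3}}$, the potential has an outward rise of size $H$ within distance $rN/2$ on each side of the origin. By \eqref{barrier}, the walk crosses such a rise by time $n+1$ with probability at most $Cne^{-H}$. Thus
\begin{equation}\label{rough}
\E D\le Ce^{-cr^{1/3}},\qquad r>0 .
\end{equation}
By \eqref{bad}, \eqref{rough} and H\"older's inequality,
\[
\E[D^{1/2};\mathcal B]\le\P(\mathcal B)^{5/6}(\E D)^{1/6}\le C\Gamma^{-1}e^{-cr^{1/3}},
\]
which is of the required form after decreasing $c$.

Let $\Sigma=N^{-1}\sum_{|j|\le6}T_j$. Outside $\mathcal B$, Proposition \ref{prop:quenched} gives $D\le\tilde D+2e^{-K/6}$, where
\[
\tilde D=\begin{cases}
\big(D_{\pi_0}(rN)+D_{\pi_2}(rN)+2q_x(1-q_x)\big)\ind_{\{\Sigma>r\}}&\text{on }\cG_\emptyset,\\[2pt]
\ind_{\{rN\le8\sqrt\Gamma\}}+2\sum_{k=0}^3a_k(1-a_k)\ind_{\{\Sigma>r/2\}}&\text{on }\cG\setminus\cG_\emptyset.
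\end{cases}
\]
Consequently $D^{1/2}\le C\tilde D^{1/2}+Ce^{-K/24}D^{1/4}$, and the last term is handled by \eqref{rough}. We bound the square roots of the terms of $\tilde D$ one at a time. We use \eqref{kac}, the independence of the blocks, and the inequality
\[
(1+\tau_2/N)\ind_{\{\Sigma>r/2\}}\le Ce^{-cr}e^{c_0\Sigma/2}.
\]

The terms $D_{\pi_0}$ and $D_{\pi_2}$ contribute at most $C(rN)^{-1/2}e^{-cr}$, by Lemma \ref{lem:upper}(iii).

For the term with $q_x$, let $a\in\Z$ be a median of $\pi_1$. Then $1-q_x\le D_{\pi_1}(x-a-1)$ for $x>a$, and $q_x\le D_{\pi_1}(a-x)$ for $x\le a$. So
\[
\sum_x\sqrt{q_x(1-q_x)}\le2+2\sum_{1\le k<T_1}D_{\pi_1}(k)^{1/2}.
\]
By Lemma \ref{lem:upper}(iii), the contribution of this term is at most
\[
CN^{-1}e^{-cr}\Big(1+\sum_{k\ge1}k^{-1/2}e^{-c_0k/(2N)}\Big)\le C\Gamma^{-1}e^{-cr}.
\]

For the terms with $a_k$, note that $\sqrt{a_k(1-a_k)}\le Ce^{-|\e_k|/2}$ and $\e_k=\log Z_k-t_k$. Conditioning on the other blocks and using Lemma \ref{lem:upper}(ii), we find a contribution of at most $C\Gamma^{-1}e^{-cr}$.

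Finally, the remaining indicator appears only if some block is short. By the Cauchy--Schwarz inequality it contributes at most $C(K/\Gamma)^{1/2}$. This is smaller than $C(rN)^{-1/2}$ when $rN\le8\sqrt\Gamma$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:split}}

Let $F$ be a test function which vanishes on $\{\Delta\le\delta\}$. Note that $F[w,y]=0$ unless $y>\delta$ and $\delta<w<1-\delta$. It is enough to prove the theorem along subsequences on which $\log n$ converges in the compact group $\R/\GG$. Along such a subsequence $\lambda_n$ converges vaguely to a measure $\lambda_*$, and $\Lambda_n(F)$ converges to the expression \eqref{Lambda} with $\lambda_*$ in place of $\lambda_n$.

Write $F_N(Q)$ for the value of $F$ at the image of $Q$ under $x\mapsto x/N$. Changing $Q_n$ by $o(1)$ in the Prokhorov metric changes $F(Q_n)$ by at most $o(1)\ind_{\{\Delta(Q_n)>\delta/2\}}$. This has expectation $o(1/\Gamma)$, by Lemma \ref{lem:tail} and \eqref{DeltaD}. Hence \eqref{kac}, \eqref{bad} and Proposition \ref{prop:quenched} give
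\begin{equation}\label{twoparts}
\Gamma\,\E F(Q_n)=\tfrac12(I_n+I_n')+o(1),
\end{equation}
where
\[
I_n=\frac\Gamma N\,\E^0\Big[\sum_{0\le x<\tau_2}F_N\big((1-q_x)\pi_0+q_x\pi_2\big);\,\cG_\emptyset\Big],\qquad
I_n'=\frac\Gamma N\sum_{j=0}^3\E^0\Big[\sum_{0\le x<\tau_2}F_N(Q_*^x);\,\cG_j\Big].
\]

\smallskip\noindent\textbf{Degenerate minima and maxima.}
We may remove the event $\cG_\emptyset$ from $I_n$. Indeed, $\cG^c$ contributes $o(1)$ by \eqref{bad}. On $\cG_j$ the blocks $0,1,2$ are sharp and regular, so only the $O(\sqrt\Gamma)$ sites $x$ near $x_1$ contribute.

Let $\chi_j=(\bar\pi_j,T_j/N)$. Then $I_n=\Gamma\,\E^0\Psi(\chi_0,\chi_1,\chi_2)+o(1)$, where for arguments $(P_j,l_j)$ we set
\[
\Psi=l_0F(P_0)+\int_0^{l_1}F\big((1-q(u))P_0+q(u)P_2(\cdot-l_0-l_1)\big)\,\ud u,\qquad q(u)=P_1((-\infty,u)).
\]
The function $\Psi$ is continuous by dominated convergence, and $|\Psi|\le C(l_0+l_1)$.

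Fix $\theta\in(0,\delta/2)$. Let $\varphi:[0,\infty)\to[0,1]$ be continuous, equal to $0$ on $[0,\theta/2]$ and equal to $1$ on $[\theta,\infty)$. Set $\varphi_j=\varphi(\Delta(\bar\pi_j))$ for $j=0,1,2$. Then
\[
\Big|1-\sum_j\varphi_j\Big|\le\prod_j(1-\varphi_j)+\sum_{i<j}\varphi_i\varphi_j .
\]
By Lemma \ref{lem:upper}(iii) and \eqref{DeltaD}, $\E^0[e^{c_0T_j/N}\varphi_j]\le C_\theta/\Gamma$. Independence then gives $\Gamma\,\E^0[|\Psi|\varphi_i\varphi_j]\to0$ for $i\ne j$.

If $\prod_j(1-\varphi_j)\ne0$, then all three measures have $\Delta\le\theta$. In this case $F(\bar\pi_0)=0$, and the integrand in $\Psi$ vanishes unless $\delta/2<q(u)<1-\delta/2$. These $u$ form an interval, of length $\mathcal L\le2\theta$. If $\mathcal L>r$ then $D_{\bar\pi_1}(r)\ge\delta^2/4$, so $\Gamma\,\P^0(\mathcal L>r)\le Cr^{-1/2}$ by Lemma \ref{lem:upper}(iii). Therefore
\[
\Gamma\,\E^0\Big[|\Psi|\prod_j(1-\varphi_j)\Big]\le C\int_0^{2\theta}r^{-1/2}\,\ud r\le C\sqrt\theta,
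\]
with $C$ independent of $\theta$.

It remains to find the limit of $\Gamma\,\E^0[\Psi\varphi_j]$. By Proposition \ref{prop:block}, the finite measure $\Gamma\,\E^0[\varphi_j;\chi_j\in\cdot\,]$ converges weakly to $\varphi(\Delta)\Theta^+$ for $j=0,2$, and to $\varphi(\Delta)\Theta^-$ for $j=1$. The other two blocks converge to independent copies $(\delta_{\alpha_i},\alpha_i+\beta_i)$ of the limit in \eqref{typical}. The exponential moment bounds above give uniform integrability. So we can let $n\to\infty$, and then let $\theta\to0$ by dominated convergence. With $w=1/(1+e^\e)$, the limiting values of $\Psi$ are
\[
\begin{array}{ll}
(\alpha_0+y+\beta_0+\alpha_1)\,F[w,y]&\text{if block $0$ is split},\\[2pt]
y\,F[w,\ \beta_0+\alpha_1+y+\beta_1+\alpha_2]&\text{if block $1$ is split},\\[2pt]
\beta_1\,F[w,y]&\text{if block $2$ is split}.
\end{array}
\]
Since $\E\alpha+\E\beta=1$, the definitions in \eqref{nu} give
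\begin{equation}\label{limab}
\lim\tfrac12I_n=\iint F[w,y]\,\big(\lambda^+(\ud\e)\nu_a(\ud y)+\lambda^-(\ud\e)\nu_b(\ud y)\big).
\end{equation}

\smallskip\noindent\textbf{Critical barriers.}
By the definition of $Q^x_*$, the $j$-th term of $I_n'$ is $\Gamma\,\E^0[\,l_jF[a_j,y_j];\,\cG_j]$, where $l_j$ and $y_j$ are given in the following table. The last two columns are explained below.
\[
\begin{array}{c|c|c|c|c}
j&Nl_j&Ny_j&\text{limit of }l_j&\text{limit of }y_j\\ \hline
0&x_1&x_0-x_{-2}&\beta_0+\alpha_1&\beta_{-2}+\alpha_{-1}+\beta_{-1}\\
1&x_1&x_2-x_0&\alpha_0+\beta_0&\beta_0+\beta_1+\alpha_2\\
2&\tau_2-x_1&x_2-x_0&\beta_1&\beta_0+\alpha_1+\beta_1\\
3&\tau_2-x_1&x_4-x_2&\beta_1&\beta_2+\beta_3+\alpha_4
\end{array}
\]
The factor $F[a_j,y_j]$ vanishes unless $|\e_j|\le A$, for some constant $A$. If $T_{j-1}\le\Gamma^3$, then $t_j\in[K/2,K]$ by \eqref{tj}, and $|\e_j|\le A$ forces block $j$ to be short. Thus replacing $\cG_j$ by $\{T_{j-1}\le\Gamma^3\}$ changes the integrand only on $\cG^c$, which costs $o(1)$.

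Now condition on all the other blocks and apply Lemma \ref{lem:llt} to block $j$. By \eqref{tj},
\[
-t_j\equiv\log(2/n)+(\log Z_{j-1}-M_{j-1})\pmod{\GG}.
\]
By Lemma \ref{lem:local}(i), the last bracket converges in law and is asymptotically independent of the macroscopic shape of block $j-1$. The blocks $j-1$ and $j$ have steps of opposite signs. It follows that, in the limit, $\e_j$ is distributed according to $\lambda_*$, independently of all the lengths. The lengths $(m_i/N,T_i/N)$ converge as in \eqref{typical}, except that $\alpha_j$ is replaced by $0$. This gives the last two columns of the table. Lemma \ref{lem:upper}(i) and (ii) give uniform integrability.

Let $\psi(y)=\int F[\exp(-e^{-\e}),y]\,\lambda_*(\ud\e)$, and let $\psi_0=\E\psi(\beta+\ell)$ and $\psi_1=\E[\beta\psi(\beta+\ell)]$. The four rows contribute $\psi_0$, $\frac23\psi_0+\psi_1$, $\psi_1$ and $\frac13\psi_0$, respectively. Hence
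\begin{equation}\label{limc}
\lim\tfrac12I_n'=\psi_0+\psi_1=\int\psi\,\ud\nu_c .
\end{equation}
The theorem follows from \eqref{twoparts}, \eqref{limab} and \eqref{limc}. \qed

\subsection{Proofs of Corollary \ref{cor:moments} and Theorem \ref{thm:main}}\label{sec:moments}

We regard both $\Lambda_n$ and $\Gamma\,\P(Q_n\in\cdot)$ as measures on the space of probability measures. If $\mathcal M$ is either of them, then
\begin{equation}\label{both}
\int D_Q(r)^{1/2}\,\mathcal M(\ud Q)\le Cr^{-1/2}e^{-cr^{1/3}} .
\end{equation}
For the second measure this is Lemma \ref{lem:tail}. For $\Lambda_n$ it follows from \eqref{Lambda}, because $\lambda^\pm$ and $\lambda_n$ give uniformly bounded mass to unit intervals.

We first note that Theorem \ref{thm:split} remains true if the condition that $F$ vanishes near the point masses is replaced by
\begin{equation}\label{larger}
|F(Q)|\le CD_Q(\delta)^{\gamma}\qquad\text{for some }\delta>0\text{ and }\gamma>1/2 .
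\end{equation}
Indeed, with the cutoff $\varphi$ of the previous subsection, $F\varphi(\Delta)$ is a test function. By \eqref{DeltaD} and \eqref{both}, the $\mathcal M$-integral of $|F|(1-\varphi(\Delta))$ is at most $C\theta^{\gamma-1/2}$, and we can let $\theta\to0$.

Fix $p>1/2$ and $A>2$. Let $\psi_A$ be an odd Lipschitz function with $0\le\psi_A(u)\le u\wedge A$ for $u\ge0$, which vanishes on $[0,1/A]$ and is the identity on $[2/A,A]$. Define
\[
F_{p,A}(Q)=\int\Big|\int\psi_A(x-x')\,Q(\ud x')\Big|^pQ(\ud x).
\]
This function is bounded, uniformly continuous, and invariant under translations and reflections. By Jensen's inequality $F_{p,A}(Q)\le A^pD_Q(1/A)^{p\wedge1}$, so \eqref{larger} holds. Thus $\Gamma\,\E F_{p,A}(Q_n)-\Lambda_n(F_{p,A})\to0$.

Let $\bar F_{p,A}$ be defined in the same way, with $u-\psi_A(u)$ in place of $\psi_A(u)$. Decompose $|x-x'|$ dyadically, and use Jensen's inequality, together with the subadditivity of $u\mapsto u^p$ if $p<1$. This gives
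\[
\bar F_{p,A}(Q)\le C\sum_{k\in\Z:\ 2^k\notin[2/A,\,A/2]}2^{kp}D_Q(2^k)^{p\wedge1}.
\]
The same bound holds for $F_p$, with the sum over all $k\in\Z$. Since $p>1/2$, \eqref{both} shows that $\int F_p\,\ud\mathcal M\le C$, and that $\int\bar F_{p,A}\,\ud\mathcal M\to0$ as $A\to\infty$, uniformly in $n$. Now apply Minkowski's inequality for the measure $\mathcal M(\ud Q)Q(\ud x)$, or subadditivity if $p<1$. It follows that $\int F_{p,A}\,\ud\mathcal M\to\int F_p\,\ud\mathcal M$ as $A\to\infty$, uniformly in $n$. Hence $\Gamma\,\E F_p(Q_n)-\Lambda_n(F_p)\to0$, which is Corollary \ref{cor:moments}.

For Theorem \ref{thm:main}, note that $F_p[w,y]=(w(1-w)^p+(1-w)w^p)y^p$. In the non-arithmetic case $\lambda^\pm$ and $\lambda_n$ are Lebesgue measure. The images of Lebesgue measure under $\e\mapsto1/(1+e^\e)$ and $\e\mapsto\exp(-e^{-\e})$ are
\[
\frac{\ud w}{w(1-w)}\qquad\text{and}\qquad\frac{\ud w}{w\log(1/w)},
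\]
respectively. Therefore $\Lambda_n(F_p)=c_p$. The value of $c_2$ is computed in Example \ref{ex:var}. \qed

\section{Examples}

\begin{example}[The variance in the non-arithmetic case]\label{ex:var}
Expanding \eqref{laplace} at $s=0$ gives $\E\ell=1$, $\E\ell^2=5/3$, and
\[
(\E\beta^k)_{k=1,2,3}=\Big(\frac13,\frac7{45},\frac{31}{315}\Big),\qquad
\Big(\int y^k\,\fn(\ud y)\Big)_{k=1,2,3}=\Big(\frac23,\frac8{45},\frac{32}{315}\Big).
\]
Substituting these values in \eqref{nu}, we find
\[
\int y^2\,\ud\nu_a=\frac{72}{315},\qquad\int y^2\,\ud\nu_b=\frac{688}{315},\qquad\int y^2\,\ud\nu_c=\frac{1088}{315}.
\]
Since $\int_0^1\frac{1-w}{\log(1/w)}\,\ud w=\log2$, we get $c_2=(760+1088\log2)/315\approx4.81$. This is \eqref{variance}. Note that the degenerate minima, which are the only mechanism present in equilibrium, account for less than five percent of the total.
\end{example}

\begin{example}[Two walkers in the same environment]
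Let $X$ and $X'$ be independent walks from the origin in the same non-arithmetic environment. For a bounded Lipschitz function $\psi$ which vanishes near $0$, the function $F(Q)=\iint\psi(|x-x'|)\,Q(\ud x)Q(\ud x')$ satisfies \eqref{larger}. The measures in \eqref{nu} have no atoms, so we may approximate an indicator by such functions. For every $r>0$ we obtain
\[
\E\Big[P_\omega\otimes P_\omega\Big(|X_n-X_n'|>\frac{r(\log n)^2}{\sigma^2}\Big)\Big]
\sim\frac{2\,\big(\nu_a+\nu_b+(\log2)\,\nu_c\big)\big((r,\infty)\big)}{\log n}.
\]
\end{example}

\begin{example}[Oscillations for two-valued environments]\label{ex:binary}
Let $\xi_0=\pm d$ with probability $1/2$ each, so that $\sigma=d$ and $\GG=d\Z$. Here $U^+$ and $U^-$ have the same law. Let $U,U'$ be independent with this law. By Corollary \ref{cor:moments} and Example \ref{ex:var},
\[
\frac{d^4\,\E[\Var_\omega(X_n)]}{(\log n)^3}=\frac{760}{315}A_d+\frac{1088}{315}B_d(\log n)+o(1),
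\]
where
\[
A_d=d\sum_{k\in\Z}\E f(kd+U-U'),\qquad B_d(s)=d\sum_{k\in\Z}\E g(kd+U+U'+\log2-s),
\]
with $f(\e)=e^\e/(1+e^\e)^2$ and $g(\e)=\exp(-e^{-\e})(1-\exp(-e^{-\e}))$. The function $B_d$ is continuous and $d$-periodic, and its mean over a period is $\int g=\log2$.

The walk $S$ is $d$ times a simple random walk, so $U$ is stochastically decreasing in $d$. Hence there is $u_0$ such that $\P(0\le U\le u_0)\ge1/2$ for all $d\ge1$. Keeping only the terms with $k=0$, we get $A_d\ge cd$ and $B_d(0)\ge cd$, with $c>0$ independent of $d$. For large $d$ the function $B_d$ is therefore not constant. Every point of $\R/d\Z$ is a limit point of $(\log n)$, so $\E[\Var_\omega(X_n)]/(\log n)^3$ does not converge. For large $d$, all its limit points also exceed the constant in \eqref{variance}. Thus the assumption that the environment is non-arithmetic cannot be removed from Theorem \ref{thm:main}.
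\end{example}

\appendix
\section{The potential near its minimum}\label{app}

\begin{proof}[Proof of Lemma \ref{lem:local}]
Paths are rescaled by $N$ in time and by $\Gamma$ in space. The ascent to $h$ is the part of a block between the times $m$ and $T$. By Donsker's theorem, the rescaled ascent to any level $h-o(h)$ converges in law to $B^*=(B_{\alpha+s}-B_\alpha)_{0\le s\le\beta}$.

\smallskip\noindent\textbf{The ascent.}
Let $b\to\infty$ with $b=o(h)$, and cut $S^*$ at $\eta_b$. With respect to an ascent to $b$, the initial piece has density proportional to $\P_u(\eta_h<\eta)$, where $u\in[b,b+L]$ is its endpoint. By \eqref{ruin} this density is $1+o(1)$, uniformly. In particular, the initial piece has duration $o(N)$ in probability. By the Markov property, \eqref{ruin} and \eqref{green},
\[
\E\sum_{\eta_b\le k<\eta^*}e^{-S^*_k}\le\frac{p_b}{p_h}\,\sup_{u\ge0}\E_u\sum_{k<\eta}e^{-S_k}\frac{S_k+L}{h}\le\frac Cb .
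\]
So $\zeta^*$ is, up to $o(1)$ in probability, a function of the initial piece. Moreover, the Prokhorov distance between the laws of $\zeta^*$ at the levels $h$ and $b$ tends to $0$. Comparing two levels $h_1,h_2$ with $b=\sqrt{h_1\wedge h_2}$, we see that these laws form a Cauchy family. Let $\zeta$ have the limiting law.

Given the initial piece, the rest of $S^*$ is a walk from $u$ conditioned on $\{\eta_h<\eta\}$. Cut it at the first time that it attains its minimum, and fix $\delta>0$. Suppose that before this time it survives for $\delta N$ steps or reaches $\delta h$. Then it must afterwards go from $[0,u]$ to $[h,\infty)$ without becoming negative. By \eqref{ruin}, this has conditional probability at most $C_\delta b/h\to0$. Given the path up to the minimum, whose value is some $v\in[0,u]$, the remainder is an ascent to $h-v$. Thus the rescaled rest of $S^*$ converges in law to $B^*$, uniformly in the initial piece. It follows that $\zeta^*$ and the rescaled ascent converge jointly to independent limits $\zeta$ and $B^*$. This proves the first assertion.

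\smallskip\noindent\textbf{Proof of (i).}
Fix $l$. The event $\{J\ge l\}$ has probability $1-o(1)$. Given this event, the last $l$ low excursions are independent of the earlier part of the block. Their law converges in total variation to that of $l$ unconditioned excursions, so they are invisible after rescaling. Their contribution to the sum in \eqref{reverse} converges in law to $Y_l$. By reversal, the contribution of the earlier excursions is stochastically at most $Y-Y_l$, which tends to $0$ as $l\to\infty$. The path before $m$, the ascent, and the increments after $T$ are independent. Together with the previous step, this proves (i).

\smallskip\noindent\textbf{Proof of (ii).}
Fix $\delta>0$. Run the walk until it is at least $\delta\Gamma$ above its running minimum, then run it until the next strict descending ladder epoch, and repeat. This cuts the walk into i.i.d.\ pieces, each of which begins with a block of level $\delta\Gamma$. The rescaled cutting times are a.s.\ continuous functionals of the limiting Brownian path. We apply (i), at level $\delta\Gamma$, to each piece. For any fixed number of these blocks, the variables $\log Z-M$ converge, jointly with $B_n$, to i.i.d.\ copies of $U^\pm$ that are independent of $B$.

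Consider the event that the excursion of $B$ above its minimum which contains $u$ has exceeded height $\delta$ before time $u$. On this event, the minimum on $[0,u]$ is the minimum of one of the blocks, and that block ends before $u$. Its index is an a.s.\ continuous function of $B$. Outside this block, $B$ stays a positive distance above its minimum on $[0,u]$. The corresponding terms therefore make up a fraction $o(1)$ of $\sum_{k<z}e^{-S_k}$, in probability. So on this event the variable in (ii) differs by $o(1)$ from the variable $\log Z-M$ of the selected block. The probability of the event tends to $1$ as $\delta\to0$, which proves (ii).
\end{proof}

\end{document}
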